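```latex
\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\row}{\mathbf{row}}
\newcommand{\col}{\mathbf{col}}

\title{On Nonlinear Coding Gain and the Optimality of Slepian--Wolf Coding for Three-User Distributed Linear Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
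\maketitle

\begin{abstract}
In distributed linear computation, several users observe linear functions of uniform data over a finite field, and a server wants another linear function. The server can always decode all the data at the Slepian--Wolf rates. For two users it is known when this is optimal. For three users the instances are those of the four subspace problem, and with vanishing error the question was open even for two ternary data symbols. We answer it for all three-user instances, in all dimensions and over all finite fields. Slepian--Wolf coding is optimal if and only if the kernel of the demand satisfies three explicit conditions. When they fail, linear codes do not always give a gain. We construct a nonlinear scheme which aligns the decoding conflicts on a set of inputs much smaller than the set on which rate is saved. The scheme also works in characteristic three, where all three pairs of users produce conflicts. In characteristic two, we show that the criterion is exact for any number of users. For four or more users in odd characteristic, an explicit exceptional class remains open.
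\end{abstract}

\section{Introduction}

A basic question of distributed source coding is whether computing a function of the sources is cheaper than reproducing them. The cost of reproduction was found by Slepian and Wolf \cite{SW}. K\"orner and Marton \cite{KM} showed that a common linear code can compute a sum at a smaller rate, and Ahlswede and Han \cite{AH} combined this code with a preceding quantization step. Han and Kobayashi \cite{HK} then determined the functions of two sources for which the Slepian--Wolf region is optimal under every distribution of full support. Their dichotomy was studied for more terminals by Watanabe \cite{Watanabe}. The assumption of full support, however, excludes sources which satisfy exact linear relations. Such sources are the rule in coded storage and coded computing, where every user holds a linear function of the same data.

The linear problem was recently investigated by Sun \cite{Sun1,Sun2}. He found the rate region for two users \cite{Sun1} and the generic sum capacity of symmetric instances over large fields \cite{Sun2}. For three users and a fixed field, he showed that the capacity depends on more than the dimensions of sums and intersections of the subspaces involved. This happens already in the \emph{four-line instance}, in which the users observe $a$, $b$ and $a+b$, and the server wants $a+\lambda b$. Decoding all data costs two symbols. If $\lambda$ lies outside the prime field, then $\tfrac32$ symbols suffice. Over a prime field, linear codes need two symbols, while the nonlinear repair schemes of Con and Tamo \cite{CT} do better for almost all $\lambda$ as the field grows. For the harmonic values $\lambda\in\{-1,2,\tfrac12\}$, every zero-error code reveals all data. With vanishing error, \cite{Sun1} places the harmonic capacity in $[\tfrac{12}{7},2]$ and asks whether the data must still be revealed. We ask this question for an arbitrary three-user instance.

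\subsection{Contributions}

We give a necessary and sufficient condition for the optimality of Slepian--Wolf coding with three users, arbitrary observation and demand matrices, and vanishing error. The condition can be checked by Gaussian elimination.

We start with a scalar model over a prime field, which turns out to be the only hard case. A user saves rate by giving the same report for several of its observations. If all three users do so along a direction which the demand does not see, this is harmless. In the harmonic case, however, every harmless pair of inputs forces a pair with equal reports and different demands. These conflicts cannot be removed, so we make many of them fall on the same inputs. The remaining uncertainty about the demand is then so small that a K\"orner--Marton code removes it for less than the saving. We use the two-step coding principle of \cite{AH}. We also use the observation, familiar from the simplex examples for sums and differences \cite{HRY}, that a difference of two unit vectors determines both of them unless it is zero. The new ingredient is an arrangement of six labels which gives this effect to all three pairs of users at once.

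We then transfer the scheme to general instances and prove a matching converse. The converse holds for any number of users, and it is tight for any number of users in characteristic two. We do not determine the capacity when it lies below the Slepian--Wolf sum rate, and the saving which we prove is numerically very small. We do improve the lower bound $\tfrac{12}{7}$ to $\tfrac74$, and to $\tfrac95$ in characteristic three.

\subsection{Organization}

Section~\ref{sec:model} defines the general and the scalar model, and Section~\ref{sec:main} states the theorems. The scalar model is analysed in Section~\ref{sec:scalar}. Section~\ref{sec:transfer} treats general instances. Section~\ref{sec:zero} explains why the scheme is consistent with the zero-error converse.

\section{System Model}
\label{sec:model}

\subsection{Notation}

The field $\F_q$ has characteristic $p$ and prime subfield $\F_p$. We write $[K]=\{1,\ldots,K\}$ and $B^c=[K]\setminus B$. Logarithms and entropies are in bits unless stated otherwise. A linear map which is applied to a tuple of vectors acts on each of them. In a three-user model, $i,j,k$ denote the three distinct users whenever they occur together.

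\subsection{Distributed Linear Computation}

The data $\bw$ is uniform on $V=\F_q^{\mu}$. User $k\in[K]$ observes $\bz_k=\bH_k\bw$, and the server wants $\bD\bw$, where $\bH_k$ and $\bD$ are fixed matrices over $\F_q$. The demand must be a function of the observations. After passing to a quotient of $V$, we can therefore assume that
\begin{equation}
\label{eq:joint}
\bigcap_{k\in[K]}\ker\bH_k=0 .
\end{equation}
A code operates on $L$ independent copies of the data. User $k$ sends a message $X_k$, which is an arbitrary function of its $L$ observations with at most $q^{LR_k}$ values. A rate tuple is achievable if the server can recover all $L$ demands with an error probability that vanishes as $L\to\infty$. The \emph{rate region} is the closure of the set of achievable tuples, and the \emph{sum capacity} $C_\Sigma$ is the minimum of $\sum_kR_k$ over it.

The Slepian--Wolf region is the rate region for the demand $\bw$. It is contained in the rate region of every demand, and its minimum sum rate is $\mu$. Hence $C_\Sigma\le\mu$.

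For $A\subseteq[K]$ we define
\begin{equation*}
V_A:=\{\bv\in V:\ \bH_k\bv=0\text{ for all }k\notin A\},\qquad T_A:=V_A\cap\ker\bD .
\end{equation*}
Thus $V_A$ consists of the changes of the data which only users in $A$ can see, and $T_A$ of those which also preserve the demand. By \eqref{eq:joint}, we have $V_\emptyset=0$, and the sum of the spaces $V_A$ over pairwise disjoint sets $A$ is direct.

\subsection{The Scalar Model}

Let $c_1,c_2,c_3\in\F_q$ be nonzero with $c_1+c_2+c_3=0$. In the scalar model, user $i$ observes $y_i$, where $(y_1,y_2,y_3)$ is uniform on the plane
\begin{equation}
\label{eq:plane}
c_1y_1+c_2y_2+c_3y_3=0 .
\end{equation}
The server wants $\Delta:=y_1-y_2$. Any two observations are independent and determine the third. Every difference $y_i-y_j$ is a nonzero multiple of $\Delta$, so the demand is the triple modulo $(1,1,1)$.

The four-line instance with $\lambda\notin\{0,1\}$ is the scalar model with $(c_1,c_2,c_3)=(\lambda,-1,1-\lambda)$. To see this, put $a=\lambda y_1$, $b=-y_2$ and $a+b=(\lambda-1)y_3$. The value $\lambda$ is harmonic exactly if two of the $c_i$ coincide. For harmonic $\lambda$ in characteristic three, all three coincide.

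\section{Main Result}
\label{sec:main}

We first state the bounds for the scalar model, then the criterion for three users, and finally what we can prove for more users.

\subsection{Sum Capacity Bounds for the Scalar Model}

\begin{theorem}
\label{thm:scalar}
Let $q=p$ be an odd prime, let $N=p^r\ge140$, and put $m=1+4r+6N^2$. The sum capacity of every scalar model over $\F_p$ satisfies
\begin{equation*}
C_\Sigma\le 2-\frac{2N-18\log(2N^2)}{p^2N^3\,m\log p}<2 .
\end{equation*}
\end{theorem}

The proof is given in Section~\ref{sec:scheme}. For $p=3$ and $N=243$ the bound gives $C_\Sigma\le2-2\cdot10^{-12}$. We have not optimized this number, since only its sign is needed below. The next theorem limits the saving that any scheme can reach. It is proved in Section~\ref{sec:lower}.

\begin{theorem}
\label{thm:lower}
In the scalar model over $\F_q$, we have $C_\Sigma\ge\tfrac74$ if two of the coefficients $c_i$ coincide, and $C_\Sigma\ge\tfrac95$ if all three coincide.
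\end{theorem}

\subsection{The Dichotomy for Three Users}

\begin{definition}
A nonempty set $A\subseteq[K]$ is \emph{connected} if $T_A\ne0$ and
\begin{equation*}
T_A\not\subseteq V_B\oplus V_{A\setminus B}\qquad\text{for every nonempty proper subset }B\subset A .
\end{equation*}
\end{definition}

In words, for every division of $A$ into two groups, some change of the data in $T_A$ cannot be carried out by the two groups separately.

\begin{theorem}
\label{thm:three}
Let $K\le3$, and let the field and the matrices be arbitrary. If there is no connected set, then the rate region equals the Slepian--Wolf region. If there is a connected set, then $C_\Sigma<\mu$.

In particular, for $K=3$, Slepian--Wolf coding is optimal if and only if the following three conditions hold:
\begin{enumerate}
\item $T_{\{k\}}=0$ for every user $k$;
\item $T_{\{i,j\}}\subseteq V_{\{i\}}\oplus V_{\{j\}}$ for every pair of users $i,j$;
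\item $\ker\bD\subseteq V_{\{k\}}\oplus V_{\{i,j\}}$ for at least one user $k$.
\end{enumerate}
\end{theorem}

The three conditions exclude connected sets with one, two and three elements, respectively. In the four-line instance we have $V_{\{k\}}=0$, and $V_{\{i,j\}}=\ker\bH_k$ is a line different from $\ker\bD$. The third condition fails, and we obtain the following answer to the question of \cite{Sun1}.

\begin{corollary}
For every finite field and every $\lambda\notin\{0,1\}$, the four-line instance has $C_\Sigma<2$. Hence there are codes with vanishing error for which the entropy of the data given all messages grows linearly in $L$.
\end{corollary}

\subsection{More than Three Users}

\begin{definition}
A connected set $A$ is \emph{harmonic} if there is a nonconstant vector $\sigma\in\F_p^A$ with entries in $\{0,1,-1\}$ and the following property. For every $\bt\in T_A$ there is $\bv\in V_A$ such that $\bH_k\bv=\sigma_k\bH_k\bt$ for all $k\in A$.
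\end{definition}

\begin{theorem}
\label{thm:many}
Let $K$ be arbitrary.
\begin{enumerate}
\item If there is no connected set, then the rate region equals the Slepian--Wolf region.
\item If there is a connected set which is not harmonic, then $C_\Sigma<\mu$.
\item If $p=2$, then no connected set is harmonic. Hence Slepian--Wolf coding is optimal if and only if there is no connected set.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:three} and~\ref{thm:many} are proved in Section~\ref{sec:transfer}. They leave undecided only the instances with $K\ge4$ and odd $p$ which have connected sets, all of them harmonic.

\section{Analysis of the Scalar Model}
\label{sec:scalar}

\subsection{Achievable Scheme for Theorem~\ref{thm:scalar}}
\label{sec:scheme}

We start with two lemmas. The first one reduces the construction of a code to the construction of \emph{reports} on a block of fixed length. It is a form of the Ahlswede--Han scheme \cite{AH}, and we prove it in the Appendix.

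\begin{lemma}
\label{lem:coding}
In the general model, let $\bw\in V^m$ consist of $m$ independent copies of the data. Let $U_k$ be any function of $\bH_k\bw$, and put $U=(U_1,\ldots,U_K)$. Then
\begin{equation*}
C_\Sigma\le\mu-\frac{H(\bw\mid U)-K\,H(\bD\bw\mid U)}{m\log q}.
\end{equation*}
\end{lemma}

We therefore need reports which leave much more uncertainty about the data than about the demand. The second lemma provides them.

\begin{lemma}
\label{lem:reports}
Let $p$ be an odd prime, let $N=p^r\ge6$, and put $m=1+4r+6N^2$. Let $\by=(\by_1,\by_2,\by_3)$, with $\by_i\in\F_p^m$, consist of $m$ independent copies of a scalar model over $\F_p$, and let $\Delta=\by_1-\by_2$. There are functions $U_i$ of $\by_i$ such that
\begin{equation*}
H(\by\mid U)\ge\frac{2}{p^2N^2},\qquad H(\Delta\mid U)\le\frac{6\log(2N^2)}{p^2N^3}.
\end{equation*}
\end{lemma}

Theorem~\ref{thm:scalar} follows from these lemmas with $K=3$ and $\mu=2$, because $2N>18\log(2N^2)$ for $N\ge140$. The rest of this subsection proves Lemma~\ref{lem:reports}.

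\subsubsection{Partition of the Block}

Let $E$ be the field with $N$ elements. We fix an $\F_p$-linear identification
\begin{equation*}
\F_p^m=\F_p\oplus E^4\oplus Z,\qquad \by_i=(b_i,\bu_i,\bv_i),
\end{equation*}
which is the same for all users. The triples $(b_i)_i$, $(\bu_i)_i$ and $(\bv_i)_i$ are independent, and each is uniform on the solutions of \eqref{eq:plane} in its own space. The space $Z$ is the direct sum of three \emph{row blocks} and three \emph{column blocks}. Each block has a basis of $N^2$ unit vectors indexed by $E^2$.

A \emph{label array} $x=(x_{ij})_{i\ne j}\in E^6$ consists of the off-diagonal entries of a $3\times3$ matrix. Each row and each column has two entries. We write $\row_k(x)\in Z$ for the unit vector of row block $k$ which is indexed by row $k$ of $x$. Likewise, $\col_k(x)\in Z$ is the unit vector of column block $k$ which is indexed by column $k$ of $x$.

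\subsubsection{Alignment}

Choose six vectors $\bg_{ij}\in E^4$, $i\ne j$, any four of which are linearly independent over $E$. For example, take $(1,\theta,\theta^2,\theta^3)$ for six distinct $\theta\in E$. For each user $i$ we define
\begin{align}
\bu_i^0(x)&:=-x_{ij}\bg_{ij}-x_{ik}\bg_{ik}+\frac{c_j}{c_i}x_{jk}\bg_{jk}+\frac{c_k}{c_i}x_{kj}\bg_{kj},\label{eq:u0}\\
\bu_i^1(x)&:=x_{ji}\bg_{ji}+x_{ki}\bg_{ki}-\frac{c_k}{c_i}x_{jk}\bg_{jk}-\frac{c_j}{c_i}x_{kj}\bg_{kj},\label{eq:u1}\\
\bff_i^0(x)&:=-\row_i(x)-\col_j(x)-\col_k(x),\label{eq:f0}\\
\bff_i^1(x)&:=\col_i(x)+\row_j(x)+\row_k(x).\label{eq:f1}
\end{align}
These expressions are symmetric in $j$ and $k$. We use three properties.

First, $\bu_i^0$ and $\bff_i^0$ depend only on the four entries outside column $i$, and $\bu_i^0$ is a bijection from these entries to $E^4$. In the same way, $\bu_i^1$ and $\bff_i^1$ depend only on the four entries outside row $i$, and $\bu_i^1$ is a bijection from these entries to $E^4$.

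Second, since $c_j+c_k=-c_i$, the differences
\begin{equation}
\label{eq:shift}
\bu_i^1(x)-\bu_i^0(x)=\sum_{l\ne l'}x_{ll'}\bg_{ll'},\qquad
\bff_i^1(x)-\bff_i^0(x)=\sum_{l=1}^3\bigl(\row_l(x)+\col_l(x)\bigr)
\end{equation}
do not depend on $i$. We denote by $\bd(x)\in\F_p^m$ the vector whose first part is $1$ and whose other two parts are these two differences.

Third, we have
\begin{equation}
\label{eq:onplane}
\sum_{i=1}^3c_i\bu_i^b(x)=0\qquad\text{for }b\in\{0,1\}.
\end{equation}
For $b=0$, the term $x_{jk}\bg_{jk}$ receives the coefficient $-c_j$ from user $j$, the coefficient $c_j$ from user $i$, and no contribution from user $k$. The case $b=1$ follows from \eqref{eq:shift} and $\sum_ic_i=0$.

\subsubsection{Reports}

User $i$ is \emph{active} if $b_i\in\{0,1\}$, and its report states whether this is the case. A user who is not active reports $\by_i$. An active user solves $\bu_i=\bu_i^{b_i}(x)$ for the four entries which occur in this equation. We call the resulting partial array $x^{(i)}$. The user reports
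\begin{equation}
\label{eq:report}
U_i=\Bigl(x^{(i)}_{jk},\ x^{(i)}_{kj},\ \bv_i-\bff_i^{b_i}(x^{(i)})\Bigr).
\end{equation}
The report hides the bit $b_i$ and two entries of $x^{(i)}$. These entries form row $i$ if $b_i=0$ and column $i$ if $b_i=1$. The report, the bit and the two hidden entries together determine $\by_i$. Note that the partial arrays of different users need not agree.

\subsubsection{Uncertainty about the Data}

For $b\in\{0,1\}$, let $\mathcal E_b$ be the set of inputs with $b_1=b_2=b_3=b$ for which there is one array $x$ with $\bu_i=\bu_i^b(x)$ for all $i$. Every entry of $x$ occurs in the partial array of some user, so $x$ is unique. By \eqref{eq:onplane}, each of the $N^6$ arrays gives one of the $N^8$ possible triples $(\bu_i)_i$. Therefore
\begin{equation*}
\Pr(\mathcal E_b)=p^{-2}N^{-2}.
\end{equation*}
Adding $\bd(x)$ to all three observations is a bijection from $\mathcal E_0$ to $\mathcal E_1$. It preserves $\Delta$, and by \eqref{eq:shift} and \eqref{eq:report} it preserves all reports. We call two inputs which correspond in this way \emph{partners}.

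Given $U$, the input is uniform on the inputs with these reports. On $\mathcal E_0\cup\mathcal E_1$ there are at least two of them. Hence $H(\by\mid U)\ge2p^{-2}N^{-2}$, which is the first bound of the lemma.

\subsubsection{Decoding Procedure}

The server knows which users are active. We distinguish three cases.

\textbf{Case I (at most one active user):} The server knows two observations and therefore all three.

\textbf{Case II (three active users):} No nonempty proper subset of the coefficients sums to zero, so \eqref{eq:plane} forces $b_1=b_2=b_3=:b$. Since $\sum_ic_i\bv_i=0$, the reports determine
\begin{equation*}
\bff:=\sum_{i=1}^3c_i\bff_i^{b}(x^{(i)}).
\end{equation*}
If $b=0$, then row block $k$ of $\bff$ equals $-c_k\row_k(x^{(k)})$. If $b=1$, then column block $k$ of $\bff$ equals $c_k\col_k(x^{(k)})$. In both cases $\bff$ reveals all hidden entries. So for each value of $b$ at most one input is consistent with the reports.

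Suppose that both values are possible, with partial arrays $x^{(i)}$ for $b=0$ and $\tilde x^{(i)}$ for $b=1$. Comparing column block $k$ in the two expressions for $\bff$ gives
\begin{equation*}
c_i\col_k(x^{(i)})+c_j\col_k(x^{(j)})+c_k\col_k(\tilde x^{(k)})=0 .
\end{equation*}
The coefficients are nonzero, so none of the three unit vectors differs from both of the others. Hence all three are equal. Define column $k$ of an array $x$ to be their common index, for $k=1,2,3$. The partial array $x^{(i)}$ consists of columns $j$ and $k$, so it agrees with $x$. Thus the candidate with $b=0$ lies in $\mathcal E_0$. Its partner has the same reports and must be the unique candidate with $b=1$. Both candidates have the same demand, so $\Delta$ is determined in Case II.

\textbf{Case III (two active users):} Let $i,j$ be active, so that $\by_k$ is known. If $b_i=b_j$, then \eqref{eq:plane} gives $b_k=b_i$, and user $k$ would be active. Hence $b_i\ne b_j$. We name the users so that $b_i=0$ and $b_j=1$, although the server does not yet know this order. From \eqref{eq:plane} and the reports it obtains
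\begin{equation*}
\bff:=c_i\bff_i^0(x^{(i)})+c_j\bff_j^1(x^{(j)}),
\end{equation*}
and this computation does not use the order. By \eqref{eq:f0} and \eqref{eq:f1}, row block $j$ and column block $i$ of $\bff$ vanish. Row block $i$ and column block $j$ are
\begin{equation}
\label{eq:blocks}
-c_i\row_i(x^{(i)})+c_j\row_i(x^{(j)}),\qquad -c_i\col_j(x^{(i)})+c_j\col_j(x^{(j)}).
\end{equation}
Suppose that one of the vectors in \eqref{eq:blocks} is nonzero. This reveals the order, because both blocks would vanish in the opposite order. A nonzero vector in \eqref{eq:blocks} also determines both of its unit vectors. If it has one nonzero coordinate, they coincide. If it has two, they are told apart by their coefficients, since $c_i+c_j=-c_k\ne0$. The server thus learns either row $i$ of $x^{(i)}$, and hence $\by_i$, or column $j$ of $x^{(j)}$, and hence $\by_j$. Together with $\by_k$ this determines the input.

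\subsubsection{Uncertainty about the Demand}

Let $\mathcal B$ be the event that Case III occurs and both vectors in \eqref{eq:blocks} vanish. This event is determined by $U$, and outside it $U$ determines $\Delta$.

On $\mathcal B$, the partial arrays $x^{(i)}$ and $x^{(j)}$ agree on row $i$ and on column $j$, that is, on the three entries $x_{ij}$, $x_{ik}$ and $x_{kj}$. For each of the six ordered pairs $(i,j)$, the event $(b_i,b_j)=(0,1)$ has probability $p^{-2}$. Given this event, $\bu_i$ and $\bu_j$ are independent and uniform, and so are $x^{(i)}$ and $x^{(j)}$. Therefore
\begin{equation*}
\Pr(\mathcal B)\le6p^{-2}N^{-3}.
\end{equation*}
On $\mathcal B$ the server knows $\by_k$, and the report of an active user leaves $2N^2$ values for the observation of that user. So at most $2N^2$ inputs are possible, and $H(\Delta\mid U)\le\Pr(\mathcal B)\log(2N^2)$. This proves Lemma~\ref{lem:reports}.\hfill$\blacksquare$

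\subsection{Lower Bounds}
\label{sec:lower}

We prove Theorem~\ref{thm:lower}, with entropies in $q$-ary units. For independent random variables $\alpha,\beta,\gamma$ in a finite abelian group we have
\begin{align}
H(\alpha+\beta)+H(\gamma)&\le H(\alpha-\gamma)+H(\beta-\gamma),\label{eq:tri}\\
H(\alpha+\beta)+H(\alpha)+H(\beta)&\le3H(\alpha-\beta).\label{eq:sd}
\end{align}
The first inequality follows from $H(\alpha+\beta)\le H(\alpha+\beta-\gamma)$ and the submodularity of the entropy of sums \cite{Madiman}. The second is the sum-difference inequality \cite{Tao}.

Consider codes with vanishing error, and put $h_i:=H(\by_i\mid X_i)\ge L(1-R_i)$. The three messages determine every difference with high probability, so Fano's inequality gives
\begin{equation}
\label{eq:diff}
H(\by_i-\by_j\mid X_i,X_j)\le LR_k+o(L).
\end{equation}
Assume that $c_1=c_2$, which implies that $p$ is odd. Then $\by_1+\by_2$ determines $\by_3$ and $X_3$. Together with $X_1$ and $X_2$ it yields $\by_1-\by_2$ with high probability, and hence both $\by_1$ and $\by_2$. Thus
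\begin{equation}
\label{eq:sum}
H(\by_1+\by_2\mid X_1,X_2)\ge h_1+h_2-o(L).
\end{equation}
Each entropy in \eqref{eq:diff} and \eqref{eq:sum} involves at most two users. It is unchanged if we replace the three pairs $(\by_i,X_i)$ by mutually independent copies. We apply \eqref{eq:tri} and \eqref{eq:sd} to these copies, conditioned on the messages, and let $L\to\infty$. This gives
\begin{equation*}
2R_1+2R_2+R_3\ge3,\qquad 2R_1+2R_2+3R_3\ge4 .
\end{equation*}
Their sum shows that $C_\Sigma\ge\tfrac74$. If all three coefficients coincide, the first inequality holds for every order of the users. Adding its three versions gives $5C_\Sigma\ge9$.\hfill$\blacksquare$

\section{Transfer from the Scalar Model to General Instances}
\label{sec:transfer}

\subsection{Achievability for Theorems~\ref{thm:three} and~\ref{thm:many}}

Let $A$ be connected. We list a basis of $T_A$ as a tuple $\bt=(\bt_1,\ldots,\bt_n)\in V^n$ and treat $n$ copies of the data as one symbol $\bw\in V^n$. Put $\btau_k:=\bH_k\bt$. Then $\btau_k=0$ for $k\notin A$. For $k\in A$ we have $\btau_k\ne0$, since otherwise $T_A\subseteq V_{A\setminus\{k\}}$ and $A$ would not be connected. Define the $\F_p$-vector space
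\begin{equation*}
\Omega:=\{\bv\in V^n:\ \bH_k\bv\in\F_p\btau_k\text{ for all }k\in[K]\}.
\end{equation*}
For $\bv\in\Omega$, define $s(\bv)\in\F_p^A$ by $\bH_k\bv=s_k(\bv)\btau_k$. By \eqref{eq:joint} the map $s$ is injective. Its image $W:=s(\Omega)$ has the following properties.
\begin{enumerate}
\item[(a)] $W$ contains the all-ones vector $s(\bt)$.
\item[(b)] $W$ does not contain the indicator vector of a nonempty proper subset $B\subset A$. Indeed, if $s(\bv)$ were this vector, then $\bv\in V_B^n$ and $\bt-\bv\in V_{A\setminus B}^n$. This would give $T_A\subseteq V_B\oplus V_{A\setminus B}$.
\item[(c)] $A$ is harmonic if and only if $W$ contains a nonconstant vector with entries in $\{0,1,-1\}$. This holds because the defining property of $\sigma$ need only be checked on a basis of $T_A$.
\end{enumerate}
For $p=2$, properties (b) and (c) show that $A$ is not harmonic. This is the first claim of Theorem~\ref{thm:many}, part 3.

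In both cases below, every user $k$ includes $\bar U_k:=\bz_k\bmod\F_p\btau_k$ in its report. Knowing $\bar U=(\bar U_k)_k$ is equivalent to knowing $\bw$ modulo $\Omega$. For $k\in A$ we choose an $\F_p$-linear form $\ell_k$ with $\ell_k(\btau_k)=1$ and put $y_k:=\ell_k(\bz_k)\in\F_p$. Adding $\bv\in\Omega$ to the data adds $s(\bv)$ to $(y_k)_{k\in A}$.

\textbf{Case I ($A$ is not harmonic):} Each user $k\in A$ also reports $y_k$, but uses one common symbol for the values $0$ and $1$. Two inputs with the same reports differ by some $\bv\in\Omega$ for which $s(\bv)$ has entries in $\{0,1,-1\}$. By (c), $s(\bv)$ is constant. So $\bv$ is a multiple of $\bt$, and $\bD\bv=0$. Hence $H(\bD\bw\mid U)=0$. The inputs $0$ and $\bt$ have the same reports, so $H(\bw\mid U)>0$. Lemma~\ref{lem:coding} gives $C_\Sigma<\mu$, which proves Theorem~\ref{thm:many}, part 2.

\textbf{Case II ($A$ is harmonic and $K\le3$):} By (a) and (c) we have $\dim W\ge2$, and by (b) the space $W$ contains no unit vector. It follows that $A=\{1,2,3\}$ and that $W$ is a plane $\sum_kc_ks_k=0$ with nonzero $c_k\in\F_p$. By (a) the coefficients sum to zero, so $p$ is odd.

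We now choose the forms $\ell_k$ so that $(y_1,y_2,y_3)$ always lies on this plane. Inside the direct sum of the three observation spaces, consider the $\F_p$-subspaces
\begin{equation*}
P:=\{(\bH_k\bv)_k:\ \bv\in V^n\},\qquad Q:=\{(s_k\btau_k)_k:\ s\in\F_p^3\}.
\end{equation*}
The form $(s_k\btau_k)_k\mapsto\sum_kc_ks_k$ on $Q$ vanishes on $P\cap Q$, by the definition of $W$. It therefore extends to an $\F_p$-linear form on the whole direct sum which vanishes on $P$. We write the extension as $\sum_kc_k\ell_k$, where $\ell_k$ acts on the $k$th summand. Then $\ell_k(\btau_k)=1$ and $\sum_kc_ky_k=0$ for every input.

Given $\bar U$, the data is uniform on a coset of $\Omega$, and the map $\bw\mapsto(y_1,y_2,y_3)$ is a bijection from this coset to $W$. So the triple is independent of $\bar U$ and follows the scalar model over $\F_p$. Two points of the coset whose triples have the same difference $\Delta$ differ by a multiple of $\bt$. Hence $\bar U$ and $\Delta$ determine $\bD\bw$.

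We take $m$ such symbols, that is, $nm$ copies of the data. User $k$ reports its $m$ values of $\bar U_k$ together with the function $U_k$ of Lemma~\ref{lem:reports}, applied to its $m$ values of $y_k$. On this block,
\begin{equation*}
H(\bw\mid\bar U,U)-3H(\bD\bw\mid\bar U,U)\ \ge\ H(\by\mid U)-3H(\Delta\mid U)\ \ge\ \frac{2N-18\log(2N^2)}{p^2N^3}.
\end{equation*}
The right side is positive for $N\ge140$, and Lemma~\ref{lem:coding} gives $C_\Sigma<\mu$. Cases I and II together prove the achievability part of Theorem~\ref{thm:three}.

\subsection{Converse}

In the converse, the server replaces one group of users by a simulated group and runs its decoder again. Conditional independence is used for converse bounds in a related way in \cite{Watanabe}. Below, ``modulo $S$'' refers to each of the $L$ copies of the data.

\begin{lemma}
\label{lem:hybrid}
Fix the encoders, a set $B\subseteq[K]$, and a subspace $S\subseteq V_B\oplus V_{B^c}$. Suppose that some decoder recovers $\bw$ modulo $S$ with error probability at most $\epsilon$. Then some decoder recovers $\bw$ modulo $(S\cap V_B)\oplus(S\cap V_{B^c})$ with error probability at most $2\epsilon$.
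\end{lemma}

\begin{proof}
Put $M:=V_B\oplus V_{B^c}$. Given $\bw$, let $\bw'$ be uniform on $\bw+M^L$. Since $S\subseteq M$, the server can draw $\bw'$ whenever its first decoding is correct. Write $\bw-\bw'=\bu+\bu'$ with $\bu\in V_B^L$ and $\bu'\in V_{B^c}^L$. This difference is independent of $\bw$, so
\begin{equation*}
\bw'':=\bw-\bu'=\bw'+\bu
\end{equation*}
is uniform on $V^L$. The users in $B$ have the same observations under $\bw''$ as under $\bw$. The users in $B^c$ have the same observations under $\bw''$ as under $\bw'$. The server can therefore form all messages which belong to $\bw''$ and decode $\bw''$ modulo $S$.

With probability at least $1-2\epsilon$ both decodings are correct. The server then knows $\bu=\bw''-\bw'$ and $\bu'=\bw-\bw''$ modulo $S$. This determines $\bu$ modulo $S\cap V_B$ and $\bu'$ modulo $S\cap V_{B^c}$. The claim follows from $\bw=\bw'+\bu+\bu'$, after fixing the best value of the randomness of the server.
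\end{proof}

Assume that there is no connected set, and consider a code with error probability $\epsilon$. For a partition $\mathcal P$ of $[K]$, put $S_{\mathcal P}:=\bigoplus_{A\in\mathcal P}T_A$. For the partition with one part we have $S_{\mathcal P}=\ker\bD$, so the server recovers $\bw$ modulo $S_{\mathcal P}$.

Suppose that the server recovers $\bw$ modulo $S_{\mathcal P}$, and that $T_A\ne0$ for some $A\in\mathcal P$. As $A$ is not connected, we have $T_A\subseteq V_B\oplus V_{A\setminus B}$ for a nonempty proper subset $B\subset A$. The other summands of $S_{\mathcal P}$ lie in $V_{B^c}$. Hence $S_{\mathcal P}\subseteq V_B\oplus V_{B^c}$. Each user sees only the summand of its own part, so
\begin{equation*}
S_{\mathcal P}\cap V_B=T_B,\qquad S_{\mathcal P}\cap V_{B^c}=T_{A\setminus B}\oplus\bigoplus_{A'\in\mathcal P\setminus\{A\}}T_{A'}.
\end{equation*}
By Lemma~\ref{lem:hybrid}, we can replace the part $A$ by $B$ and $A\setminus B$ at the cost of doubling the error probability. A partition can be refined at most $K-1$ times, so we reach $S_{\mathcal P}=0$. The server then recovers $\bw$ with error probability at most $2^{K-1}\epsilon$.

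Thus every achievable rate tuple lies in the Slepian--Wolf region. This proves Theorem~\ref{thm:many}, part 1, and completes the proofs of Theorems~\ref{thm:three} and~\ref{thm:many}.\hfill$\blacksquare$

\section{On the Difference between Zero Error and Vanishing Error}
\label{sec:zero}

Consider the scalar model with $c_1=c_2$, for which the zero-error sum capacity is $2$ \cite{Sun1}. Suppose that $(\by_1,\by_2,\by_3)$ and $(\by_1+\bd,\by_2+\bd,\by_3+\bd)$ have the same reports for some $\bd\ne0$. Then the two mixed inputs
\begin{equation*}
(\by_1,\ \by_2+\bd,\ \by_3+\bd/2),\qquad(\by_1+\bd,\ \by_2,\ \by_3+\bd/2)
\end{equation*}
satisfy \eqref{eq:plane} and also have the same reports, but their demands differ by $2\bd$. So a single harmless pair rules out zero error.

One might expect that the mixed inputs are always as numerous as the harmless ones. Our scheme shows that they need not be. For two partners with label array $x$, the first mixed input has the middle parts $\bu_1^0(x)$ and $\bu_2^1(x)$. The former does not depend on column $1$, and the latter does not depend on row $2$. Neither depends on $x_{21}$. Hence $N$ different pairs of partners lead to the same mixed input. The six entries of the array play this role for the six ordered pairs of users. This is the source of the factor $1/N$ between the probabilities of $\mathcal B$ and $\mathcal E_0\cup\mathcal E_1$.

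\section{Conclusions}

We have determined when a linear function of three linear observations of uniform data can be computed below the Slepian--Wolf sum rate. This is possible exactly if some set of users is connected. The same criterion holds for any number of users in characteristic two. Over a prime field the gain can require n}onlinear codes, and it can disappear under the zero-error criterion.

Two problems remain open. The first is the size of the gain. For the ternary scalar model we only know that $\tfrac95\le C_\Sigma<2$. The second is the case of four or more users in odd characteristic. A small undecided example has the observations $y_1$, $y_2$, $y_3$ and $y_1+y_2+y_3$, with independent $y_i$, and the demand $(y_1-y_2,y_2-y_3)$. Our scheme gives no gain there. It relies on the linear relation between three observations, which raises the probability of consistent labels from $N^{-6}$ to $N^{-2}$.

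\appendix[Proof of Lemma~\ref{lem:coding}]

We code over $n$ independent blocks of length $m$ and fix $\epsilon>0$. By the Slepian--Wolf theorem for $K$ sources \cite{SW}, \cite[Sec.~15.4]{CoverThomas}, the users can convey their $n$ reports with vanishing error probability using $n(H(U)+\epsilon)$ bits in total.

By \eqref{eq:joint}, there are matrices $\bD_k$ with $\bD=\sum_k\bD_k\bH_k$. Let $\mathbf F$ be a uniformly random matrix over $\F_q$ with $\lceil n(H(\bD\bw\mid U)+2\epsilon)/\log q\rceil$ rows. User $k$ stacks its values $\bD_k\bz_k$ into one vector, multiplies it by $\mathbf F$, and sends the result. The sum of these $K$ messages is the image under $\mathbf F$ of the stacked demand.

Given the reports, the stacked demand lies with probability tending to one in a conditionally typical set of at most $2^{n(H(\bD\bw\mid U)+\epsilon)}$ vectors. Each wrong vector in this set has the correct image with probability at most $2^{-n(H(\bD\bw\mid U)+2\epsilon)}$. So the error probability vanishes for a suitable fixed sequence of matrices $\mathbf F$.

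Letting $n\to\infty$ and then $\epsilon\to0$, the total number of bits per block tends to $H(U)+K\,H(\bD\bw\mid U)$. Since $U$ is a function of $\bw$, we have $H(U)=m\mu\log q-H(\bw\mid U)$, and the lemma follows.\hfill$\blacksquare$

\end{document}
```

Correction before compiling: in the first paragraph of the Conclusions, `n}onlinear` should read `nonlinear`.
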